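\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title[Log del Pezzo surfaces]{A short classification of log del Pezzo surfaces
with fractional index at least one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\cut}[3]{\langle #1;#2,#3\rangle}
\newcommand{\si}{\sigma_\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nott}{Notation and terminology}
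\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of K.~Fujita's classification of the log del Pezzo
surfaces $S$ with fractional index in $[1/2,1)$ and with $2K_S$ not Cartier,
in any characteristic. One inequality, combined with the Hodge index theorem,
controls the discrepancy divisor and replaces the enumeration of numerical
cases.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns log del Pezzo surfaces whose anti-canonical class is a
fairly large multiple of a Cartier class. By a \emph{log del Pezzo surface} we
mean a normal projective surface $S$ with log-terminal singularities and with
$-K_S$ ample. Its \emph{fractional index} $r(S)$ is the largest rational number
$r$ such that $-K_S\equiv rL_S$ with $L_S$ Cartier. Alexeev \cite{A} studied
the set of these numbers. The following classification results are known.

\begin{fact}
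\begin{enumerate}
\item The non-Gorenstein $S$ with $2K_S$ Cartier were classified by Alexeev and
Nikulin \cite{AN} over $\mathbb{C}$, and by Nakayama \cite{N} in any
characteristic.
\item The remaining $S$ with $1/2\leq r(S)<1$ were classified by Fujita
\cite[Theorems 4.1 and 4.2]{F1} in any characteristic. They fall into $37$
types.
\end{enumerate}
\end{fact}

We give a simpler proof of (2), which does not use (1).

\begin{thm}[{=Theorems \ref{main} and \ref{unique}}]
The isomorphism classes of log del Pezzo surfaces $S$ with $1/2\leq r(S)<1$ and
$2K_S$ not Cartier correspond bijectively to the isomorphism classes of the
triplets $(X,E,\Delta)$ listed in Theorem \ref{main}.
\end{thm}

Here $X$ is $\pr^2$ or $\F_n$, the minimal resolution $M$ of $S$ is obtained
from $X$ by blowing up the (possibly infinitely near) points of a finite
subscheme $\Delta$, and the divisor $E$ records the discrepancies.

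The main difficulty in \cite{F1} is to find the curves that can occur in $E$.
This is done on $X$, by means of multiplicity sequences, the genus formula and
quadratic estimates, separately in three situations. The proof runs through
$27$ numerical cases, eleven of which are empty.

We work on $M$ instead. Let $D$ be a suitable multiple of $-K_{M/S}$, and let
$Z$ be a union of connected components of its support. The Hodge index theorem
gives $(D-tZ)^2\leq 0$, while adjunction gives a lower bound for the same
number. Comparing the two, we find that $D$ has at most two connected
components, and that each has degree one with respect to a natural nef class
(Proposition \ref{key}). Hence $E$ consists of lines, sections and fibers, and
we know which of their crossings $\Delta$ must separate. Two local formulas
(Lemma \ref{local}) then produce the list in Section \ref{classify}.

\begin{remark}
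Eliminations, basic pairs and fundamental triplets are due to Nakayama
\cite{N}. Fujita adapted them to this problem in \cite{F1}; see also
\cite{FY,F2}. Sections \ref{elim}, \ref{basic} and \ref{triplet} and
Corollary \ref{exist} reprove what we need of that framework, mostly by their
arguments. In particular, the coefficient formula behind Lemma \ref{local} is
that of \cite[Lemmas 2.14 and 2.17]{N} and \cite[Examples 2.5 and 2.6]{F1}. The
word \emph{reduction} is borrowed from adjunction theory \cite{BS}. The new
ingredient is Proposition \ref{key}. Its closest precursors are the bounds for
the coefficient of a single curve in \cite[Claims 4.7 and 4.11]{F1} and
\cite[Lemma 3.6]{F2}. No result of \cite{F1} is used in our proofs.
\end{remark}

\begin{nott}
The base field is algebraically closed, of any characteristic. For a birational
morphism $f\colon Y\to X$ we write $K_{Y/X}=K_Y-f^*K_X$. The strict transform
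on $M$ of a curve $C$ is $C_M$. The letter $l$ denotes a line in $\pr^2$ or a
fiber of the Hirzebruch surface $\F_n\to\pr^1$. On $\F_n$, a \emph{minimal
section} $\sigma$ has $\sigma^2=-n$, and a \emph{section at infinity}
$\si\sim\sigma+nl$ is a section disjoint from $\sigma$. We have
$-K_{\F_n}\sim 2\sigma+(n+2)l$. On a nonsingular projective rational surface,
numerical and linear equivalence of divisors coincide. We abbreviate ``simple
normal crossing'' to snc.
\end{nott}

\section{Preliminaries}

\subsection{Eliminations}\label{elim}

Let $X$ be a nonsingular surface. A finite subscheme $\Delta\subset X$
satisfies the \emph{$(\nu1)$-condition} if at each $P\in\Delta$ its ideal is
$(y,x^e)$ for some local coordinates $x,y$. We call $e$ the \emph{multiplicity}
of $P$. The \emph{elimination} $\phi\colon M\to X$ of $\Delta$ is the minimal
resolution of the blowing up along $\Delta$.

Explicitly, $\phi$ blows up $P$ and then $e-1$ successive infinitely near
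points of the curve $y=0$. So $\phi^{-1}(P)$ is a chain
$\Gamma_1,\dots,\Gamma_e$, where $\Gamma_e$ is a $(-1)$-curve and the others
are $(-2)$-curves, and $\Gamma_i$ has coefficient $i$ in $K_{M/X}$. The ideal
of $\Delta$ is $\phi_*\mathcal{O}_M(-K_{M/X})$.

Conversely, a proper birational morphism $\phi\colon M\to X$ of nonsingular
surfaces is an elimination if $-K_M$ is $\phi$-nef \cite[Proposition 2.9]{N}.
Indeed, every exceptional curve then has self-intersection at least $-2$, so it
carries at most one later center. The centers over a point therefore form one
sequence that avoids the crossings of exceptional curves, and such a sequence
lies on a nonsingular curve germ.

Let $C\subset X$ be a nonsingular curve. Its \emph{contact at $P$} is the
length $m$ of $\Delta\cap C$ at $P$, and its \emph{contact} is
$\deg(\Delta\cap C)$. The curve passes through exactly the first $m$ centers
over $P$. Thus $\Gamma_i$ has coefficient $\min\{i,m\}$ in $\phi^*C$, and $C_M$
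meets $\Gamma_m$ if $m\geq1$. For projective $C$ we get
\begin{equation}\label{contact}
\deg(\Delta\cap C)=K_{M/X}\cdot C_M=C^2-C_M^2 .
\end{equation}

\begin{definition}\label{points}
Let $B=\sum c_jC_j$ be a $\Q$-divisor on $X$ with snc support and all $c_j>0$.
Put $D=\phi^*B-K_{M/X}$, and let $P\in\Delta$ have multiplicity $e$.
\begin{enumerate}
\item $P$ is \emph{balanced} if $\Gamma_e$ has coefficient zero in $D$.
\item $P$ is a \emph{free point} of type $(e,m)_C$ if $C$ is the only component
of $B$ through $P$ and has contact $m$ at $P$.
\item $P$ is a \emph{cut} of type $\cut{m}{C}{C'}$ if two components $C,C'$ of
$B$ cross at $P$ and, near $P$, the scheme $\Delta$ is the divisor $mP$ of the
curve $C$. The contacts of $C$ and $C'$ at $P$ are then $m$ and $1$.
\end{enumerate}
\end{definition}

All types $(e,m)_C$ with $1\leq m\leq e$ exist: if $C=\{y=0\}$, take the ideal
$(y-x^m,x^e)$.

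\begin{lemma}\label{local}
Let $C,C'$ be components of $B$ with coefficients $c,c'$.
\begin{enumerate}
\item A free point $(e,m)_C$ is balanced if and only if $e=cm$. In this case
$c\geq1$, and the largest coefficient of $D$ over the point is $e-m$.
\item A cut $\cut{m}{C}{C'}$ is balanced if and only if $c'=m(1-c)$. In this
case $c<1$, and the coefficients of $D$ over the point are less than $c'$.
\item Suppose that all points of $\Delta$ are balanced. Then they lie on
$\Supp B$, the divisor $D$ is effective with snc support, and
$\deg\Delta=\sum c_j\deg(\Delta\cap C_j)$. If $C_M$ and $C'_M$ lie in different
connected components of $\Supp D$, then every point of $C\cap C'$ is a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j$ be the contact of $C_j$ at $P\in\Delta$. The coefficient of
$\Gamma_i$ in $D$ is
\[
f(i)=\sum_jc_j\min\{i,m_j\}-i .
\]
The function $f$ is concave and $f(0)=0$. The point is balanced exactly when
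$e=\sum c_jm_j$, and then $f\geq0$ on $[0,e]$. Since blowing up points
preserves the snc property, this proves all but the last assertion.

In the last assertion, a point $P\in C\cap C'$ must belong to $\Delta$. The
first blowing up separates $C$ and $C'$, so we may assume that their contacts
at $P$ are $m$ and $1$. The chain $\Gamma_1,\dots,\Gamma_m$ joins $C'_M$ to
$C_M$. If $m<e$, then $f(m)=e-m>0$, and by concavity this whole chain lies in
$\Supp D$. Hence $m=e$, which says that $P$ is a cut.
\end{proof}

\subsection{Standard results on surfaces}

\begin{fact}\label{std}
Let $Y$ be a nonsingular projective rational surface.
\begin{enumerate}
\item \textup{(Hodge index theorem.)} If $L^2>0$, then distinct curves
orthogonal to $L$ have negative definite intersection matrix.
\item \textup{(\cite{M}, \cite[Theorems 1.24 and 1.28]{KM}.)} If $N$ is a nef
$\Q$-divisor and $K_Y+N$ is not nef, then $K_Y+N$ is negative on a
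$(-1)$-curve, or on a line of $Y=\pr^2$, or on a fiber of $Y=\F_n$.
\item \textup{(\cite[Theorem 3.3]{KM}, \cite[Theorem 0.4]{T}.)} Let
$(Y,\Theta)$ be a klt pair, and let $L$ be a divisor such that $L$ and
$L-K_Y-\Theta$ are nef and big. Then $|mL|$ is base point free for all
$m\gg0$.
\end{enumerate}
\end{fact}

\section{Log del Pezzo surfaces}

In this section we pass from surfaces to triplets and prove the main estimate.
Throughout, $a$ and $b$ are positive integers with $1/2\leq b/a<1$, and
\[
\lambda:=\frac{a}{a-b}\geq2 .
\]

\subsection{Basic pairs}\label{basic}

\begin{definition}[{\cite[Definition 3.6]{F1}}]
An \emph{$(a,b)$-basic pair} $(M,E_M)$ consists of a nonsingular projective
rational surface $M$, other than $\pr^2$ and the $\F_n$, and an effective
divisor $E_M\neq0$ with snc support and coefficients less than $a$. We require
that $-aK_M-E_M\sim bL$ for a divisor $L$ such that
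\begin{enumerate}
\item $L\cdot C=0$ for all components $C$ of $E_M$;
\item $K_M+L$ is nef and $(K_M+L)\cdot L>0$.
\end{enumerate}
The pair is \emph{normalized} if $a$, $b$ and the coefficients of $E_M$ have
no common divisor greater than one.
\end{definition}

Given a basic pair, put $A:=K_M+L$ and $D:=E_M/(a-b)$. The coefficients of $D$
are less than $\lambda$, and
\begin{equation}\label{rel}
L\equiv D+\lambda A,\qquad D\equiv-K_M-(\lambda-1)A .
\end{equation}
The first relation shows that $L$ is nef and that $L^2=\lambda A\cdot L>0$. So
the intersection form is negative definite on the components of $D$. For any
$\Q$-divisor $G$ supported on $\Supp D$ we have $L\cdot G=0$, and hence
\begin{equation}\label{onD}
K_M\cdot G=A\cdot G,\qquad D\cdot G=-\lambda A\cdot G .
\end{equation}

A log del Pezzo surface $S$ is rational \cite[Proposition 3.6]{N}. Thus
$\Pic S$ is a lattice, and $-K_S\equiv r(S)L_S$ for a unique primitive class
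$L_S$. One calls $(a,b)$ a \emph{multi-index} of $S$ if $-aK_S\sim bL_S$. In
terms of the minimal resolution $\alpha\colon M\to S$, this means that
$b/a=r(S)$ and that $aK_{M/S}$ is integral.

\begin{proposition}[{cf.\ \cite[Proposition 3.7]{F1}}]\label{surf}
The assignment $S\mapsto(M,-aK_{M/S})$ is a bijection, up to isomorphism, from
log del Pezzo surfaces of multi-index $(a,b)$ to $(a,b)$-basic pairs. The pair
is normalized if and only if $(a,b)$ is the smallest multi-index of $S$.
\end{proposition}

\begin{proof}
A minimal resolution contracts no $(-1)$-curve. So Fact \ref{std}~(2) gives:
\begin{itemize}
\item[$(*)$] if $M\not\simeq\pr^2,\F_n$, then $K_M+\alpha^*N$ is nef for every
ample Cartier divisor $N$ on $S$.
\end{itemize}

Let $S$ have multi-index $(a,b)$. The divisor $E_M=-aK_{M/S}$ is effective,
with snc support and coefficients less than $a$
\cite[Corollary 4.3 and Theorem 4.7]{KM}. If it were zero, $S$ would be du Val,
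so $K_S$ would be Cartier and $r(S)\geq1$. If $M$ were $\pr^2$ or $\F_n$, the
singular surface $S$ would be $\pr(1,1,n)$, and $r(S)=(n+2)/n>1$. Finally, for
$L=\alpha^*L_S$, the divisor $K_M+L$ is nef by $(*)$, and
$(K_M+L)\cdot L=(1-b/a)L^2>0$.

Conversely, let $(M,E_M)$ be a basic pair. Fact \ref{std}~(3), with
$\Theta=E_M/a$, gives a birational morphism $\alpha\colon M\to S$ onto a normal
surface such that $L\sim\alpha^*L_S$ with $L_S$ ample and Cartier. It contracts
$E_M$, so $-aK_S\sim bL_S$ and $E_M=-aK_{M/S}$. Hence $S$ is a log del Pezzo
surface. The resolution is minimal because $K_M=A-L$ is $\alpha$-nef. If
$L_S\sim uN$ with $N$ Cartier and $u\geq2$, then
$K_M+\alpha^*N\equiv-(ub/a-1)\alpha^*N-E_M/a$ is not nef, contrary to $(*)$. So
$L_S$ is primitive. The last assertion follows from the description of
multi-indices above.
\end{proof}

For $r(S)\in[1/2,1)$, the smallest multi-index is $(2,1)$ exactly when $2K_S$
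is Cartier. For a normalized pair, $(a,b)=(2,1)$ exactly when $\lambda=2$ and
$D$ is integral.

\subsection{Fundamental triplets}\label{triplet}

\begin{definition}[{\cite[Definition 3.11]{F1}}]
Let $X$ be a nonsingular projective rational surface and $E\neq0$ an effective
divisor on it. Let $\Delta\neq\emptyset$ be a finite subscheme with the
$(\nu1)$-condition, and $\phi\colon M\to X$ its elimination. We call
$(X,E,\Delta)$ an \emph{$(a,b)$-fundamental triplet} if:
\begin{itemize}
\item[(F1)] $-aK_X-E\sim bL_X$ for some divisor $L_X$;
\item[(F2)] $E\cdot\gamma\leq0$ for all $(-1)$-curves $\gamma\subset X$;
\item[(F3)] $M$ and $E_M:=\phi^*E-(a-b)K_{M/X}$ form an $(a,b)$-basic pair;
\item[(F4)] if $X=\F_n$ and $K_X+L_X$ is not big, then
$\Delta\cap\sigma=\emptyset$, and every section $C\neq\sigma$ in $E$ satisfies
$-C_M^2\leq n$, with $\coeff_CE\leq\coeff_\sigma E$ in case of equality.
\end{itemize}
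The triplet is \emph{normalized} if $a$, $b$ and the coefficients of $E$ have
no common divisor greater than one. By the formula for $E_M$, this holds if and
only if $(M,E_M)$ is normalized.
\end{definition}

A \emph{reduction} of a basic pair is a birational morphism $\phi\colon M\to X$
onto a nonsingular projective surface such that $A\sim\phi^*A_X$, where $A_X$
is positive on every $(-1)$-curve of $X$. One obtains a reduction by
contracting $(-1)$-curves orthogonal to $A$ for as long as possible.

\begin{lemma}\label{red}
Let $(M,E_M)$ be a basic pair. Every reduction is the elimination of some
$\Delta$, and the resulting triplets $(X,\phi_*E_M,\Delta)$ are exactly those
that satisfy \textup{(F1)--(F3)} and give the pair $(M,E_M)$. Moreover, one of
the following holds:
\begin{itemize}
\item[(I)] $X=\pr^2$, and $A_X\sim l$ or $2l$;
\item[(II)] $X=\F_n$, $\lambda<3$, and $A_X\sim\sigma+hl$ with
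$h\geq\max\{n,1\}$ and $(n,h)\neq(1,1)$;
\item[(III)] $X=\F_n$, and $A_X\sim sl$ with $s\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $A\sim\phi^*A_X$, and put $B:=\phi_*D$. Then $A_X$ is nef, and
$B\equiv-K_X-(\lambda-1)A_X$ by \eqref{rel}. For a $(-1)$-curve $\gamma$ we get
$B\cdot\gamma=1-(\lambda-1)A_X\cdot\gamma$. So (F2) holds if and only if $\phi$
is a reduction. A triplet with (F1)--(F3) has $L\sim\phi^*L_X-K_{M/X}$, hence
$A\sim\phi^*(K_X+L_X)$, and so it comes from a reduction.

Now let $\phi$ be a reduction. By \eqref{onD} we have
$\lambda A_X\cdot B=-D^2>0$, so $B\neq0$ and $A_X\not\equiv0$. Apply
Fact \ref{std}~(2) to $K_X+(\lambda-1)A_X\equiv-B$. Either $X=\pr^2$ and
$(\lambda-1)A_X\cdot l<3$, or $X=\F_n$ and $(\lambda-1)A_X\cdot l<2$. This gives
(I)--(III), after exchanging the rulings if $X=\F_0$ and $A_X\sim\sigma$.

Since $-K_M=L-A$ is $\phi$-nef, $\phi$ is the elimination of some $\Delta$, and
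$\Delta\neq\emptyset$ because $M\not\simeq X$. The divisor
$D-\phi^*B+K_{M/X}$ is exceptional and numerically trivial, hence zero. Thus
(F1)--(F3) hold with $L_X=\phi_*L$.
\end{proof}

\subsection{The connected components of $D$}

Fix a reduction. Put $H:=A$ and $s:=1$ in cases (I) and (II), and put
$H:=\phi^*l$ in case (III). In every case $H$ is nef, $A\sim sH$,
$A\cdot H=H^2$ and $(K_M+H)\cdot H=-2$. Therefore \eqref{rel} gives
\begin{equation}\label{budget}
H\cdot D=2-(\lambda-2)H^2\leq2 .
\end{equation}
We call a component $C$ of $D$ \emph{leading} if $H\cdot C>0$. Its image on $X$
is a curve, which we also call leading.

\begin{proposition}\label{key}
Let $(M,E_M)$ be a normalized $(a,b)$-basic pair with $(a,b)\neq(2,1)$.
\begin{enumerate}
\item Each connected component of $\Supp D$ contains exactly one leading curve
$C$, and $H\cdot C=1$.
\item There are at most two connected components. If there are two, then $s=1$.
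\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the reduced union of $p\geq1$ connected components of $\Supp D$, and
put $d:=H\cdot Z$. A reduced connected curve has nonnegative arithmetic genus,
so $(K_M+Z)\cdot Z\geq-2p$. By \eqref{onD} and \eqref{budget},
\[
D^2\geq-2\lambda s,\qquad D\cdot Z=-\lambda sd,\qquad Z^2\geq-sd-2p .
\]
For every $t\in\Q$ we therefore have
\begin{equation}\label{hodge}
0\geq(D-tZ)^2\geq2\lambda s(td-1)-t^2(sd+2p),
\end{equation}
and the first inequality is strict unless $D=tZ$. Since $\lambda\geq2$, it
follows that for $t>0$
\begin{equation}\label{rigid}
4s(td-1)\geq t^2(sd+2p)\quad\Longrightarrow\quad
\lambda=2\ \text{ and }\ D=tZ .
\end{equation}
For $t=1$ this conclusion would mean $(a,b)=(2,1)$. Hence
\[
s(3d-4)<2p .
\]

Taking $p=1$ gives $d\leq1$. If $d=0$, then the part $D'\neq0$ of $D$ supported
on $Z$ satisfies $D'^2=D\cdot D'=0$ by \eqref{onD}, which is impossible. This
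proves (1), and shows that $d=p$ for every $Z$.

Taking $p=2$ now gives $s=1$. If there were three or more connected components,
then \eqref{rigid} with $p=d=3$ and $t=2/3$ would give $D=\frac23Z$. But a
$\phi$-exceptional $(-1)$-curve $\Gamma$ has $D\cdot\Gamma=1$ by \eqref{rel},
and $1\notin\frac23\Z$.
\end{proof}

In case (III), a leading curve $C_M$ is thus a section of $M\to\pr^1$. Since
$K_M\cdot C_M=s$, adjunction gives
\begin{equation}\label{section}
C_M^2=-s-2 .
\end{equation}

\begin{corollary}\label{exist}
Every normalized $(a,b)$-basic pair with $(a,b)\neq(2,1)$ comes from an
$(a,b)$-fundamental triplet.
\end{corollary}

\begin{proof}
By Lemma \ref{red}, we only have to arrange (F4) in case (III). Among the
leading curves choose one, $\sigma_M$, with the largest coefficient in $D$. A
reducible fiber $F$ has $K_M\cdot F=-2$, so the multiplicities of its
$(-1)$-curves add up to at least two. As $\sigma_M\cdot F=1$, one of these
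curves misses $\sigma_M$. Contracting such curves repeatedly gives a reduction
$M\to\F_{s+2}$ that is an isomorphism near $\sigma_M$. It satisfies (F4) by
\eqref{section}.
\end{proof}

\section{Classification of fundamental triplets}\label{classify}

We record a normalized triplet by $X$, $\Delta$, the number $\lambda$ and the
$\Q$-divisor $B=E/(a-b)$. If $q$ is the least positive integer for which
$q\lambda$ and $qB$ are integral, then
\begin{equation}\label{recover}
a=q\lambda,\qquad b=q(\lambda-1),\qquad E=qB .
\end{equation}
We describe $\Delta$ by listing its points as in Definition \ref{points}. In
addition, $[d]_C$ denotes any effective divisor of degree $d$ on $C$ that
avoids the other components of $B$. Equivalently, it is a collection of free
points of types $(m,m)_C$ with total contact $d$.

\begin{thm}[{\cite[Theorems 4.1 and 4.2]{F1}}]\label{main}
The normalized $(a,b)$-fundamental triplets with $1/2\leq b/a<1$ and
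$(a,b)\neq(2,1)$ are exactly the following.
\begin{enumerate}
\item The triplets in Table \ref{t1}.
\item The triplets with $X=\F_n$, $n\geq3$, and
\[
B=2\sigma+\sum_{i=1}^j\frac{k_i}{2}\,l_i,\qquad
\lambda=2+\frac{8-k}{2n-4},\qquad k=\sum_{i=1}^jk_i ,
\]
where $j\geq1$ and the $l_i$ are distinct fibers. Either all
$k_i\in\{2,3,4\}$ and $k\leq7$, or $(n,j,k_1)=(3,1,5)$. The scheme $\Delta$
consists, for each $i$, of one point $(k_i,2)_{l_i}$ or, as a second
possibility when $k_i$ is even, of two points $(k_i/2,1)_{l_i}$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The triplets of Theorem \ref{main} (1). Here $l_1\neq l_2$. The symbol
in the last column begins with $(a,b)$.}\label{t1}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|c|c|l|l|l|}\hline
 & $X$ & $\lambda$ & $B$ & $\Delta$ & Type in \cite{F1}\\ \hline
1 & $\pr^2$ & $3$ & $l$ & $[4]_l$ & $[(3,2),1]_0$\\
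2 & $\pr^2$ & $11/4$ & $\frac54l$ & $(5,4)_l$ & $[(11,7),5]_0$\\
3 & $\pr^2$ & $5/2$ & $\frac32l$ & $(6,4)_l$ & $[(5,3),3]_0(1)$\\
4 & $\pr^2$ & $5/2$ & $\frac32l$ & $(3,2)_l$, $(3,2)_l$ & $[(5,3),3]_0(2)$\\
5 & $\pr^2$ & $9/4$ & $l_1+\frac34l_2$ & $\cut{4}{l_2}{l_1}$, $[3]_{l_1}$
  & $[(9,5),7]_{\times43}$\\
6 & $\pr^2$ & $2$ & $\frac43l_1+\frac23l_2$
  & $\cut{4}{l_2}{l_1}$, $(4,3)_{l_1}$ & $[(6,3),6]_{\times21}$\\ \hline
7 & $\F_2$ & $5/2$ & $\frac12\sigma+l$ & $[3]_l$ & $[(5,3),2;1,2]_1$\\
8 & $\F_2$ & $7/3$ & $\frac23\sigma+\frac43l$ & $(4,3)_l$
  & $[(7,4),2;2,4]_1$\\
9 & $\F_2$ & $13/6$ & $\frac56\sigma+\frac53l$ & $(5,3)_l$
  & $[(13,7),2;5,10]_1$\\
10 & $\F_2$ & $21/10$ & $\frac9{10}\sigma+\frac7{10}l$ & $\cut{3}{l}{\sigma}$
  & $[(21,11),2;9,7]_1$\\ \hline
11 & $\F_3$ & $3$ & $\sigma+\si$ & $[6]_{\si}$ & $[(3,2),3;2,3]_{1\infty}$\\
12 & $\F_3$ & $5/2$ & $\sigma+\si+\frac12l$ & $\cut{2}{l}{\si}$, $[5]_{\si}$
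  & $[(5,3),3;4,7]_{2\infty1}$\\
13 & $\F_3$ & $2$ & $\sigma+\si+\frac12l_1+\frac12l_2$
  & $\cut{2}{l_1}{\si}$, $\cut{2}{l_2}{\si}$, $[4]_{\si}$
  & $[(4,2),3;4,8]_{2\infty11}$\\
14 & $\F_3$ & $5/2$ & $\frac76\sigma+\frac56\si+l$
  & $\cut{6}{\si}{l}$, $[1]_l$ & $[(15,9),3;12,21]_{5\infty1}$\\
15 & $\F_3$ & $2$ & $\frac65\sigma+\frac45\si+l_1+\frac35l_2$
  & $\cut{5}{\si}{l_1}$, $[1]_{l_1}$, $\cut{2}{l_2}{\si}$
  & $[(10,5),3;10,20]_{4\infty53}$\\
16 & $\F_3$ & $2$ & $\frac43\sigma+\frac23\si+l_1+l_2$
  & $\cut{3}{\si}{l_i}$, $[1]_{l_i}$ for $i=1,2$
  & $[(6,3),3;6,12]_{2\infty11}$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
In Theorem \ref{main}~(2), formula \eqref{recover} reads
\[
(a,b)=\frac1g(4n-k,\ 2n+4-k),\qquad
E=\frac{n-2}{g}\Bigl(4\sigma+\sum k_il_i\Bigr),
\]
where $g=\gcd\bigl(4n-k,\,2n-4,\,(n-2)k_1,\dots,(n-2)k_j\bigr)$. The symbol of
this triplet in \cite{F1} is $[(a,b),n;4(n-2)/g,k(n-2)/g]$, with the following
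subscript.
\begin{center}
\small
\begin{tabular}{|c|c|c||c|c|c|}\hline
$(k_i)$ & $g$ & subscript & $(k_i)$ & $g$ & subscript\\ \hline
$(2)$ & $2\gcd(3,n-2)$ & $1$ & $(2,2,2)$ & $2$ & $111$\\
$(3)$ & $\gcd(5,n-2)$ & $1$ & $(4,2)$ & $2$ & $21$\\
$(2,2)$ & $2\gcd(2,n)$ & $11$ & $(3,3)$ & $\gcd(2,n)$ & $11$\\
$(4)$ & $2\gcd(2,n)$ & $1$ & $(3,2,2)$ & $1$ & $322$\\
$(3,2)$ & $\gcd(3,n-2)$ & $32$ & $(4,3)$ & $1$ & $43$\\
$(5)$, $n=3$ & $1$ & $1$ & & & \\ \hline
\end{tabular}
\end{center}
When $g$ takes two values, \cite{F1} lists a separate type for each. When some
$k_i=4$, a suffix $(1)$ or $(2)$ gives the number of points of $\Delta$ on
$l_i$. This accounts for $21$ types, and Table \ref{t1} contains the other
$16$. Rows 6, 13, 15 and 16, where $b/a=1/2$, make up \cite[Theorem 4.2]{F1}.
\end{remark}

\begin{corollary}[{\cite[Corollary 4.3]{F1}}]
The fractional indices of log del Pezzo surfaces that lie in $(1/2,1)$ are the
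numbers $(2s+t)/(4s+t)$ with $s\in\Z_{>0}$ and $t\in\{4,5,6\}$.
\end{corollary}

\begin{proof}
Since $r(S)=1-1/\lambda$, these numbers correspond to $\lambda=2+t/(2s)$. They
occur in Theorem \ref{main}~(2) with $j=1$, $k=8-t$ and $n=s+2$. Conversely,
every $\lambda>2$ in the theorem has this form with $1\leq t\leq6$. If
$t\leq3$, multiply $s$ and $t$ by $2$ or $4$.
\end{proof}

We now prove Theorem \ref{main}. Take a normalized triplet with
$(a,b)\neq(2,1)$, and put $k:=\deg\Delta$. Recall that $D=\phi^*B-K_{M/X}$. The
following conditions hold.
\begin{itemize}
\item[(R1)] $B\equiv-K_X-(\lambda-1)A_X$.
\item[(R2)] Every nonsingular component $C$ of $B$ has contact
$(A_X-K_X)\cdot C$.
\item[(R3)] Every point of $\Delta$ is balanced.
\item[(R4)] The coefficients of $D$ are less than $\lambda$.
\end{itemize}
Indeed, by \eqref{contact}, condition (R2) says that $L\cdot C_M=0$. Condition
(R3) holds because $L\cdot\Gamma_e=1$, so that $\Gamma_e$ is not a component
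of $D$.

In each case below, Proposition \ref{key} first shows that $\Supp B$ is snc.
We then use Lemma \ref{local} freely, and especially two of its consequences:
\emph{a component with coefficient less than one carries no free point}, and
\emph{a crossing of two leading curves is a cut}.

\subsection{The case of $\pr^2$}

We are in case (I). Every component $C$ of $B$ is leading, so $A_X\cdot C=1$.
Hence $A_X\sim l$, and $\Supp B$ consists of one or two lines. Each has contact
$4$, and $\deg B=4-\lambda$.

\textbf{One line.}
Here $B=\frac k4l$ with $k\geq4$, and $\lambda=4-k/4$. By (R4), $k\leq7$. The
points of $\Delta$ have types $(km/4,m)_l$, and their contacts $m$ add up to
$4$. For $k=7$ there is a single point $(7,4)_l$, which gives a coefficient
$3>\lambda$ in $D$. The values $k=4,5,6$ give rows 1--4.

\textbf{Two lines.}
Write $B=c_1l_1+c_2l_2$. The crossing is a cut, say $\cut{m}{l_2}{l_1}$. Then
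$c_2<1$, so $l_2$ carries no free point. Hence $m=4$ and $c_2=1-c_1/4$. The
free points of $l_1$ have total contact $3$, so $3c_1$ is an integer and is at
least $3$. Since $\lambda=3-3c_1/4\geq2$, it equals $3$ or $4$. These are rows
5 and 6.

\subsection{The case of $\F_n$ with $A_X$ big}

We are in case (II), and
\[
B\equiv(3-\lambda)\sigma+\bigl(n+2-(\lambda-1)h\bigr)l .
\]
If a component $C$ of $B$ is neither $\sigma$ nor a fiber, then
$1\geq A_X\cdot C=\sigma\cdot C+h\,(l\cdot C)$. This forces $h=1$ and
$\sigma\cdot C=0$, so $n=0$ and $C$ is another minimal section. Thus $B$
consists of minimal sections and fibers. Since $\lambda<3$, it contains a
minimal section, which we take as $\sigma$. Then $h-n=A_X\cdot\sigma$ is $0$ or
$1$. Every fiber in $B$ is leading and has contact $3$.

\textbf{The case $h=n$.}
Here $n\geq2$ by (II), and $\sigma$ has contact $2-n$. So $n=2$ and
$\Delta\cap\sigma=\emptyset$. All fibers in $B$ still meet $\sigma_M$ on $M$,
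so there is only one by Proposition \ref{key}~(1). Hence
$B=(3-\lambda)(\sigma+2l)$, all points of $\Delta$ are free points of $l$, and
$k/3=2(3-\lambda)\geq1$. By (R4) we have $k/3<\lambda=3-k/6$, so $k\leq5$. The
values $k=3,4,5$ give rows 7--9.

\textbf{The case $h=n+1$.}
Every component of $B$ is leading, so there are at most two. If $n=0$, the
class of $B$ shows that there is one from each ruling. Therefore, with
$\varepsilon:=\lambda-2$,
\[
B=(1-\varepsilon)\sigma+\bigl(1-(n+1)\varepsilon\bigr)l
\]
for a single fiber $l$. We have $\varepsilon>0$ because $(a,b)\neq(2,1)$, so
there is no free point. As $\Delta\neq\emptyset$, the fiber $l$ does occur in
$B$, and $\Delta$ is a single cut at $\sigma\cap l$. The contacts of $l$ and
$\sigma$ are $3$ and $3-n$. Hence the cut is $\cut{3}{l}{\sigma}$ and $n=2$. It
is balanced, so $1-\varepsilon=9\varepsilon$. This is row 10.

\subsection{The case of $\F_n$ with $A_X$ not big}

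We are in case (III), so $\Delta\cap\sigma=\emptyset$. Applying (F4) and
\eqref{section} to a leading curve gives $s+2\leq n$. On the other hand,
$0\leq L\cdot\sigma_M=s+2-n$. So $n=s+2\geq3$ and $L\cdot\sigma_M=0$. Now
\eqref{rel} gives $D\cdot\sigma_M=-\lambda s<0$. Hence $\sigma$ is a leading
component of $B$. There is at most one other leading section. The remaining
components are fibers, each of contact $2$, and (R1) reads
\begin{equation}\label{class}
B\equiv2\sigma+\bigl(4-(\lambda-2)(n-2)\bigr)l .
\end{equation}

\textbf{One section.}
All points of $\Delta$ are free points of the fibers $l_1,\dots,l_j$ in $B$.
Let $k_i\geq2$ be the total multiplicity of those on $l_i$. Then $l_i$ has
coefficient $k_i/2$, and it carries one point $(k_i,2)_{l_i}$ or two points
$(k_i/2,1)_{l_i}$. By \eqref{class}, $\lambda=2+(8-k)/(2n-4)$. The coefficient
of $\sigma$ is $2$, so (R4) gives $k\leq7$.

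Suppose that some $k_i\geq5$. Then $D$ has a coefficient at least $3$: that of
$l_i$ if $k_i\geq6$, and one over the point $(5,2)_{l_i}$ if $k_i=5$. So
$\lambda>3$, that is, $8-k>2n-4$. This forces $k=5$ and $n=3$. We have obtained
the triplets of Theorem \ref{main}~(2).

\textbf{Two sections.}
By Proposition \ref{key}, $s=1$ and so $n=3$. The second section misses
$\sigma$ on $M$, hence also on $X$. It is therefore a section at infinity
$\si$, and its contact is $6$. By (F4),
\[
B=(2-c)\sigma+c\,\si+\sum_{i=1}^jc_il_i,\qquad 0<c\leq1 .
\]
Lemma \ref{local}~(3) and \eqref{class} give $k=6c+2\sum c_i=12-2\lambda$.

Each $l_i$ still meets $\sigma_M$ on $M$, while $\si$ belongs to the other
connected component of $\Supp D$. So $l_i\cap\si$ is a cut. According as $l_i$
has contact $2$ or $1$ there, the points of $\Delta$ on $l_i$ are
\begin{itemize}
\item[(i)] a cut $\cut{2}{l_i}{\si}$, where $c_i=1-c/2$; or
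\item[(ii)] a cut $\cut{m}{\si}{l_i}$ and a free point $(c_i,1)_{l_i}$, where
$c_i=m(1-c)\in\Z_{>0}$.
\end{itemize}
Free points of $\si$ exist only if $c=1$, and then their multiplicities equal
their contacts. So the difference $k-6=\deg\Delta-\deg(\Delta\cap\si)$ receives
$1$ from each fiber of kind (i), $c_i$ from each fiber of kind (ii), and
nothing else. If some $c_i\geq2$, then $k\geq8$ and $\lambda\leq2\leq c_i$,
contrary to (R4). Hence $c_i=1$ in (ii), and
\[
k=6+j,\qquad \lambda=3-j/2,\qquad j\leq2 .
\]

If $c=1$, all fibers are of kind (i), and $j=0,1,2$ give rows 11--13. If $c<1$,
the contact $6$ of $\si$ comes entirely from the cuts. It is thus a sum of at
most two terms, each equal to $1$ or to $1/(1-c)$. The possibilities are $6$,
$5+1$ and $3+3$, and they give rows 14--16.

\subsection{Existence}

Take any $X,\lambda,B,\Delta$ from Theorem \ref{main}, and define $a,b,E$ by
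\eqref{recover}. Let $A_X$ be $l$ in rows 1--6, $\sigma+2l$ in rows 7--9,
$\sigma+3l$ in row 10, and $(n-2)l$ otherwise. This divisor is nef, and
$L_X:=A_X-K_X$ satisfies $A_X\cdot L_X>0$.

Conditions (R1)--(R3) hold, since they are the equations that we have just
solved. For (R4), by Lemma \ref{local} it suffices to look at the coefficients
of $B$ and at the numbers $e-m$ for the free points. In Table \ref{t1} these
are less than $2$, except that $e-m=2<\lambda$ in rows 3 and 9. In
Theorem \ref{main}~(2) they are at most $2<\lambda$, except when $k_1=5$, where
they are at most $3<7/2=\lambda$.

By (R3), (R4) and Lemma \ref{local}, the divisor $E_M=qD$ is effective, has snc
support and coefficients less than $a$, and contains no $\phi$-exceptional
$(-1)$-curve. The divisor $L=\phi^*L_X-K_{M/X}$ is orthogonal to the
exceptional $(-2)$-curves, and by (R2) to the other components of $E_M$.
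Condition (R1) gives (F1) and $bL\sim-aK_M-E_M$. Moreover, $K_M+L=\phi^*A_X$,
and $M$ has Picard number at least three. Hence (F3) holds.

Condition (F2) is vacuous because $X\not\simeq\F_1$. For (F4), note that
$\Delta$ misses $\sigma$ whenever $A_X$ is not big, and that in rows 11--16 we
have $(\si)_M^2=-3$ and $\coeff_{\si}B\leq\coeff_\sigma B$. The triplet is
normalized by the choice of $q$. Finally, $(a,b)\neq(2,1)$ because $B$ is not
integral when $\lambda=2$. This proves Theorem \ref{main}. \qed

\section{Uniqueness of the triplet}

It remains to check that Theorem \ref{main} lists each surface only once.

\begin{thm}[{cf.\ \cite[Theorem 5.2]{F1}}]\label{unique}
Every log del Pezzo surface $S$ with $1/2\leq r(S)<1$ and $2K_S$ not Cartier
comes from a triplet of Theorem \ref{main}, and this triplet is unique up to
isomorphism. Conversely, every triplet of Theorem \ref{main} gives such a
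surface.
\end{thm}

\begin{proof}
By Proposition \ref{surf}, Corollary \ref{exist} and Theorem \ref{main}, we
only need to recover the triplet from its basic pair. Recall that $\phi$
determines $E$ and $\Delta$.

If $A$ is big, then $X$ is the minimal resolution of the image of $M$ under
$|A|$. This image is a plane, a quadric cone or a nonsingular scroll. So $\phi$
is determined.

Otherwise $|A|$ defines the fibration $M\to\pr^1$, and $\phi$ contracts exactly
the components of fibers that miss $\sigma_M$. Outside rows 11--13, the curve
$\sigma_M$ is the only leading curve or has the strictly larger coefficient of
the two. So $\phi$ is again determined.

The automorphisms of $\F_3$ over $\pr^1$ act transitively on the sections at
infinity. A triplet in rows 11--13 is therefore determined by the points of
$\pr^1$ under the $l_i$, together with the divisor $[6-j]_{\si}$ on
$\si\simeq\pr^1$. Both can be read off from the pair. The $l_i$ correspond to
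the fibers that contain a component of $D$. Any other fiber has $m+1$
components, where $m$ is the multiplicity of the divisor at the corresponding
point.
\end{proof}

\end{document}
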